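# Attractive Fermions in Two Dimensions: A Closed-Form Variational Equation of State

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equation of state of the two-dimensional (2D) attractive Fermi gas is known mainly from Monte Carlo simulations of finite systems. We prove a closed-form upper bound on its ground-state energy that holds in the thermodynamic and zero-range limits, at every coupling $\eta=\log(k_Fa_{\rm 2D})$. The trial wave function is the square root of the density matrix of a Fermi sea dephased by Gaussian noise. Its kinetic energy is explicit, and its interaction energy can be bounded without any expansion. The result lies below BCS mean-field theory for all $\eta\ge0.55$. It captures 88% of the correlation energy found by diffusion Monte Carlo (DMC) at $\eta=2$, and 95% at $\eta=3$. We also bound the chemical potential.

**Keywords:** Cold Atoms, Fermions, Two-Dimensional Systems, Equation of State, Variational Bounds

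## 1 Introduction

A spin-balanced 2D Fermi gas with zero-range attraction has a single dimensionless coupling, $\eta$. As $\eta$ decreases, the gas passes from weakly bound Cooper pairs (BCS) to a condensate of dimers (BEC). Mean-field theory [1,2] gives a variational energy throughout this crossover, but misses the interaction between pairs by a wide margin. This was shown with DMC by Bertaina and Giorgini [3], and refined with auxiliary-field Monte Carlo [4] and with optimized DMC [5]. Galea, Zielinski, Gandolfi and Gezerlis [6] extended the DMC data on the BCS side, parametrized the equation of state (EOS), and derived the chemical potential from it. Their curve rests on 26 particles, a finite interaction range, an estimated finite-size correction and a fit.

Analytic work includes perturbation theory in $1/\eta$, now known to third order [7,8], ladder summations [9,10] and Gaussian pair fluctuations [11]. None of these has a controlled error at a given coupling. Rigorous asymptotic results exist for repulsive potentials [12,13], with unspecified constants in the remainders. For zero-range attraction, Goto [14] recently proved that the energy is at least that of independent dimers. To our knowledge, the best proven upper bound has remained the mean-field one.

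Here we improve on that bound. In units of the free-gas energy per particle $E_{\rm FG}$, we show that for every $\eta$

$$
\frac{E}{NE_{\rm FG}}\le \mathcal U(\eta)\equiv\min_{d>0}\Big[1-2d+(\eta+c_0)d^2+0.441\,d^3+0.338\,d^4\Big],\tag{1}
$$

$$
c_0=\gamma-\log2-\frac12+\frac{36\zeta(3)+13}{8\pi^2}=0.09678\ldots,\tag{2}
$$

where $\gamma$ is Euler's constant and the minimum is understood as an infimum. Unlike the curve of Ref. [6], Eq. (1) carries no statistical, finite-size, finite-range or fitting error. It is an inequality, however: it does not lie below the best Monte Carlo estimates, and we claim no gain over mean-field theory for $\eta<0.55$.

Section 2 fixes the model through its two-body problem. Section 3 constructs the wave function, bounds its energy, and derives the consequences for the EOS and the chemical potential.

## 2 The Two-Body Interaction

We set $\hbar^2/2m=1$ and use the scattering-length convention of Ref. [6], in which the dimer binding energy is $E_b=8e^{-2\gamma}/a_{\rm 2D}^2$.

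We define the zero-range interaction as the limit of a lattice model, as in Refs. [4,14,15]. On a periodic square lattice of spacing $\delta$ and side $L$,

$$
\hat H=\sum_{k,\sigma}\varepsilon_k\,c^\dagger_{k\sigma}c_{k\sigma}-\frac{g}{\delta^2}\sum_x n_{x\uparrow}n_{x\downarrow},\qquad
\varepsilon_k=\frac4{\delta^2}\sum_{i=1}^2\sin^2\frac{\delta k_i}{2}.\tag{3}
$$

In the Brillouin zone (BZ), $4k^2/\pi^2\le\varepsilon_k\le k^2$. Two particles on the infinite lattice bind with energy $E_b$ when

$$
\frac1g=\int_{\rm BZ}\frac{d^2k}{(2\pi)^2}\,\frac1{2\varepsilon_k+E_b}.\tag{4}
$$

The coupling $g$ vanishes logarithmically as $\delta\to0$, and so does the Hartree energy. A useful trial state must therefore have the correct short-distance singularity, with its logarithmic divergences cancelling exactly.

## 3 A Variational Bound for the Strongly Interacting Gas

### 3.1 The Zero-Range and Thermodynamic Limits

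Take $M=N/2$ particles of each spin. We write $n=M/L^2$ for the density *per spin*, so that $\epsilon_F=k_F^2=4\pi n$ and $E_{\rm FG}=\epsilon_F/2$. Let $E_0$ be the ground-state energy of Eq. (3).

The precise meaning of Eq. (1) is

$$
\limsup\frac{E_0}{NE_{\rm FG}}\le\mathcal U(\eta)
$$

along every sequence with $\delta\to0$, $L\to\infty$, fixed $E_b$ and convergent density. The two limits may be taken together or in either order.

We also use

$$
\beta(\eta)=\frac{E_b}{\epsilon_F}=8e^{-2\gamma-2\eta},\qquad f=\frac{E}{NE_{\rm FG}}+\beta .
$$

The function $f$ is the one parametrized in Ref. [6]. Mean-field theory gives $f=1$.

### 3.2 Many-Body Wave Function

Let $X$ and $X'$ be configurations of $M$ spinless fermions, and $K$ their kinetic-energy matrix, which is real and symmetric. Following Lieb [16], we regard a wave function $\sum W_{XX'}|X\rangle_\uparrow|X'\rangle_\downarrow$ as a matrix $W$. Any spinless density matrix $\rho$ gives a normalized trial state $W=\sqrt\rho$. Hence

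$$
E_0\le2\,{\rm Tr}\,K\rho-\frac g{\delta^2}\sum_xD_x,\qquad D_x={\rm Tr}\big(\sqrt\rho\,n_x\sqrt\rho\,n_x\big).\tag{5}
$$

The double occupancy $D_x$ is the mean occupation minus the Wigner–Yanase skew information of $n_x$ [17]. Destroying coherence between different positions raises $D_x$, which motivates our choice of $\rho$.

Let $\Phi(X)$ be the Slater determinant of the set $\mathcal F$ of $M$ momenta closest to the origin, and $K_0$ its kinetic energy. Brackets denote averages with weight $|\Phi(X)|^2$. We define

$$
p=\langle n_x\rangle=n\delta^2,\qquad \varrho_q(X)=\sum_je^{-iq\cdot x_j},\qquad \int_q\equiv\frac1{L^2}\sum_{q\ne0},
$$

with $q$ running over the lattice momenta in the BZ. For $q\ne0$ the structure factor is

$$
S_q=\frac{\langle|\varrho_q|^2\rangle}{M}=\frac{\#\{k\in\mathcal F:\ k+q\notin\mathcal F\}}{M}.
$$

Choose a noise spectrum $\nu_q=\nu_{-q}>0$. Introduce auxiliary boson modes $b_q$, and attach to each configuration the normalized coherent state $|\alpha_X\rangle$ with

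$$
b_q|\alpha_X\rangle=\frac{\sqrt{\nu_q}}{L}\,\varrho_q(X)\,|\alpha_X\rangle .
$$

Define the map $V|X\rangle=\Phi^*(X)|\alpha_X\rangle$ and take $\rho=V^\dagger V$. Its matrix elements are

$$
\rho_{XX'}=\Phi(X)\Phi^*(X')\exp\Big[-\frac12\int_q\nu_q\,|\varrho_q(X)-\varrho_q(X')|^2\Big].\tag{6}
$$

This matrix is positive and has unit trace. The exponent resembles a collective-coordinate Jastrow factor [18], but it equals zero on the diagonal, so there is no normalization to estimate. The bosons are only a device for calculation.

### 3.3 Kinetic Energy

Write $K=\delta^{-2}\sum_i(2M-T_i)$, where $T_i$ is the sum of all forward and backward hops along axis $i$. Its norm is at most $2M$.

When $X$ and $X'$ differ by one such hop, the exponential in Eq. (6) equals $e^{-\psi_i}$, with $\psi_i=\int_q\nu_q(1-\cos\delta q_i)$. This does not depend on the configuration. Therefore

$$
{\rm Tr}\,K\rho=K_0+\frac1{\delta^2}\sum_i(1-e^{-\psi_i})\langle\Phi|T_i|\Phi\rangle\le K_0+M\int_q\nu_q\varepsilon_q .\tag{7}
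$$

### 3.4 Double Occupancy

We cannot compute $\sqrt\rho$, but we only need a lower bound on $D_x$. Put $V_x=Vn_x$ and $\sigma=V_x^\dagger V_x=n_x\rho\,n_x$, so that ${\rm Tr}\,\sigma=p$. Since $\sqrt\sigma=n_x\sqrt\sigma\,n_x$, the Cauchy–Schwarz inequality gives

$$
{\rm Tr}\sqrt\sigma\sqrt\rho={\rm Tr}\big(\sqrt\sigma\;n_x\sqrt\rho\,n_x\big)\le\sqrt{pD_x}.\tag{8}
$$

**A variational inequality for the trace.** We bound the left side by a form of the Pusz–Woronowicz variational principle [19,20], which we derive for completeness. Take the singular value decompositions

$$
V=\sum_j\sqrt{r_j}\,|v_j\rangle\langle j|,\qquad V_x=\sum_i\sqrt{s_i}\,|u_i\rangle\langle i|,
$$

with $r_j,s_i>0$. Let $B$ be a boson operator such that $B$ and $B^\dagger$ are defined on the finitely many states $|\alpha_X\rangle$, and set $B_{ij}=\langle u_i|B|v_j\rangle$. With Hilbert–Schmidt norms, Bessel's inequality gives, for $t>0$,

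$$
\begin{aligned}
2\,{\rm Re\,Tr}(V_x^\dagger BV)-\|BV\|^2-t^2\|B^\dagger V_x\|^2
&\le\sum_{ij}\Big[2\sqrt{s_ir_j}\,|\langle j|i\rangle||B_{ij}|-(r_j+t^2s_i)|B_{ij}|^2\Big]\\
&\le\sum_{ij}\frac{s_ir_j\,|\langle j|i\rangle|^2}{r_j+t^2s_i}.
\end{aligned}\tag{9}
$$

Applying $\frac2\pi\int_0^\infty dt$ to the last expression gives $\sum_{ij}\sqrt{s_ir_j}\,|\langle j|i\rangle|^2={\rm Tr}\sqrt\sigma\sqrt\rho$. We are free to choose a different $B$ for each $t$.

**The test operator.** We take $t=\tau/\sqrt p$ and $B=p\hat A$, where

$$
\hat A=y_0+\frac1L\sum_{q\ne0}\frac{h_q}{\sqrt{\nu_q}}\,e^{iq\cdot x}\,b_q
$$

and $y_0$ and $h_q=h_{-q}$ are real. The coherent states are eigenvectors of $\hat A$, with real eigenvalues

$$
A(X)=y_0+\sum_jh(x-x_j),\qquad h(r)=\int_qh_qe^{iq\cdot r}.
$$

Also $[\hat A,\hat A^\dagger]=\int_qh_q^2/\nu_q$. Let $\langle\cdot\rangle_x$ be the average conditioned on $n_x=1$. The left side of Eq. (9) is then

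$$
p^2\Big\{2\langle A\rangle_x-\langle A^2\rangle-\tau^2\Big[\langle A^2\rangle_x+\int_q\frac{h_q^2}{\nu_q}\Big]\Big\}.\tag{10}
$$

Only correlation functions of the free Fermi sea remain. Translation invariance gives

$$
\langle A^2\rangle=y_0^2+n\int_qS_qh_q^2,\qquad y\equiv\langle A\rangle_x=y_0+\int_qS_qh_q .
$$

For the conditional variance, let $P$ be the one-body projector of the Fermi sea. The state $n_x\Phi$ is again a Slater determinant. It has one particle fixed at $x$, and the others fill the projector $P'=P-P|x\rangle\langle x|P/p\le P$. Viewing $h$ as multiplication by $h(x-\cdot)$, we get

$$
\langle A^2\rangle_x-y^2={\rm Tr}\,P'h^2-{\rm Tr}\,P'hP'h\le{\rm Tr}\,Ph^2=n\int_qh_q^2 .
$$

The braces in Eq. (10) are therefore at least

$$
2y-\tau^2y^2-y_0^2-\int_qw_qh_q^2,\qquad w_q=nS_q+\tau^2\big(n+\nu_q^{-1}\big).
$$

Choose $h_q=y_0S_q/w_q$ and define

$$
G(\tau)=\int_q\frac{S_q^2}{w_q}=\int_q\frac{S_q^2\nu_q}{\lambda_q+\tau^2(1+n\nu_q)},\qquad\lambda_q=nS_q\nu_q .
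$$

Then $y=(1+G)y_0$, and the expression becomes $2y-[\tau^2+(1+G)^{-1}]y^2$. We maximize over $y$, integrate over $t$, and use Eq. (8). The result is

$$
\sqrt{D_x}\ge pI,\qquad I=\frac2\pi\int_0^\infty\frac{d\tau}{\tau^2+[1+G(\tau)]^{-1}}.\tag{11}
$$

Without noise $I=1$, which is the exact value for two free Fermi seas. Equations (5), (7) and (11) now give

$$
\boxed{\ \frac{E_0}{L^2}\le\frac{2K_0}{L^2}+2n\int_q\nu_q\varepsilon_q-gn^2I^2\ }\tag{12}
$$

for every box size, lattice spacing, coupling and noise spectrum.

### 3.5 Equation of State

**Estimating $I$.** Put $Y=\tau^2G$. The integrand in Eq. (11) obeys

$$
\begin{aligned}
\frac1{\tau^2+(1+G)^{-1}}&=\frac1{1+\tau^2}+\frac{G}{(1+\tau^2)(1+\tau^2+Y)}\\
&\ge\frac1{1+\tau^2}+G-Y\frac{2+\tau^2}{(1+\tau^2)^2}-\frac{Y^2}{\tau^2},
\end{aligned}
$$

where we used $1/[u(u+Y)]\ge u^{-2}-Y$ for $u\ge1$. We apply $\frac2\pi\int_0^\infty d\tau$ to each term. The first gives 1.

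The second gives

$$
\int_qS_q^{3/2}\sqrt{\frac{\nu_q}{n(1+n\nu_q)}}\ \ge\ \int_qS_q^{3/2}\sqrt{\frac{\nu_q}{n}}\,\Big(1-\frac{n\nu_q}2\Big).
$$

In the third we use $Y\le\int_qS_q^2\nu_q$. The remaining integral equals $3/2$.

In the fourth we use $Y\le\tau^2\int_qS_q^2\nu_q/(\lambda_q+\tau^2)$, together with

$$
\frac2\pi\int_0^\infty\frac{\tau^2\,d\tau}{(\lambda+\tau^2)(\lambda'+\tau^2)}=\frac1{\sqrt\lambda+\sqrt{\lambda'}}\le\frac1{2(\lambda\lambda')^{1/4}} .
$$

Altogether,

$$
I\ge1+\int_qS_q^{3/2}\sqrt{\frac{\nu_q}{n}}-R,\tag{13}
$$

$$
R=\frac32\int_qS_q^2\nu_q+\frac{\sqrt n}2\int_q(S_q\nu_q)^{3/2}+\frac12\Big(\int_qS_q^2\nu_q\lambda_q^{-1/4}\Big)^2 .
$$

**Choosing the noise.** For $d>0$ we take

$$
\nu_q=\frac{\Delta^2S_q^3}{4n\varepsilon_q^2},\qquad\Delta=d\,k_F^2,\qquad\ell\equiv\int_q\frac{S_q^3}{2\varepsilon_q}.
$$

The $q^{-4}$ tail supplies the short-distance singularity. The added kinetic term in Eq. (12) equals $\Delta^2\ell$, and Eq. (13) reads $nI\ge n+\Delta\ell-nR$. Completing the square gives $-g(nI)^2\le\Delta^2/g-2\Delta nI$, so

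$$
\frac{E_0}{L^2}\le\frac{2K_0}{L^2}+\Delta^2\Big(\frac1g-\ell\Big)-2\Delta n(1-R).\tag{14}
$$

The two divergent quantities now appear only through their difference.

**Taking the limits.** As $\delta\to0$ and $L\to\infty$, we have $2K_0/L^2\to nk_F^2$. With $z=|q|/2k_F$, the structure factor tends to

$$
S(z)=\frac2\pi\Big(\arcsin z+z\sqrt{1-z^2}\Big)\quad(z\le1),\qquad S(z)=1\quad(z>1).
$$

Counting lattice points in an annulus of width $|q|$ at the Fermi surface gives $S_q\le C|q|$, uniformly along the sequence. Moreover, $S_q=1$ for $|q|>3k_F$ once $\delta$ is small and $L$ is large.

The integral in Eq. (4) can be replaced by its lattice sum with an error $O(1/L)$ that is uniform in $\delta$, because the gradient of its integrand is $O((1+|k|)^{-3})$. After this replacement, every summand in $1/g-\ell$ and in $R$ is bounded by $C(1+|q|)^{-3}$. Dominated convergence then gives

$$
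4\pi\Big(\frac1g-\ell\Big)\to\int_0^\infty q\,dq\Big[\frac1{q^2+E_b/2}-\frac{S^3}{q^2}\Big]=\eta+\gamma-\int_0^1\frac{S^3}{z}\,dz,\tag{15}
$$

$$
R\to\frac{3J_5}{16}\,d^2+\Big(\frac{J_6}{128}+\frac{J_4^2}{16}\Big)d^3,\tag{16}
$$

where

$$
J_4=\int_0^\infty\frac{S^4}{z^2}dz,\qquad J_5=\int_0^\infty\frac{S^5}{z^3}dz,\qquad J_6=\int_0^\infty\frac{S^6}{z^5}dz .
$$

For Eq. (16) we used $n^{-1}\int_q\to8\int z\,dz$ and $n\nu_q\to d^2S^3/64z^4$.

**The constants.** In Eq. (15), substitute $z=\sin(u/2)$, so that $S=(u+\sin u)/\pi$ and $dz/z=\frac12\cot(u/2)\,du$. Expanding the cube,

$$
\pi^3\int_0^1\frac{S^3}{z}dz=\frac12\int_0^\pi u^3\cot\frac u2\,du+\frac12\int_0^\pi(1+\cos u)(3u^2+3u\sin u+\sin^2u)\,du .
$$

The first term equals $\pi^3\log2-\frac92\pi\zeta(3)$. This follows by integrating by parts and using $\log\sin(u/2)=-\log2-\sum_{k\ge1}\cos(ku)/k$. The second term is elementary and equals $\frac12\pi^3-\frac{13}8\pi$. The right side of Eq. (15) is thus $\eta+c_0$, with $c_0$ given by Eq. (2).

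For the $J$'s, $S'(z)=\frac4\pi\sqrt{1-z^2}$ implies $S\le\frac4\pi z(1-z^2/6)$ on $[0,1]$. Hence

$$
\begin{aligned}
J_4&\le1+(4/\pi)^4\int_0^1z^2(1-z^2/6)^4\,dz<1.583,\\
J_5&\le\tfrac12+(4/\pi)^5\int_0^1z^2(1-z^2/6)^5\,dz<1.175,\\
J_6&\le\tfrac14+(4/\pi)^6\int_0^1z\,(1-z^2/6)^6\,dz<1.567 .
\end{aligned}
$$

Dividing Eq. (14) by the free energy density $nk_F^2$ yields

$$
\limsup\frac{E_0}{NE_{\rm FG}}\le1-2d+(\eta+c_0)d^2+\frac{3J_5}8d^3+\Big(\frac{J_6}{64}+\frac{J_4^2}8\Big)d^4 .
$$

The last two coefficients are below $0.441$ and $0.338$, respectively. This proves Eq. (1).

**Comparison with mean-field theory.** Taking $d=1/w$ with $w=\eta+0.6$ gives

$$
\mathcal U\le1-\frac1w-\frac1{w^2}\Big(0.503-\frac{0.441}w-\frac{0.338}{w^2}\Big).
$$

The bracket is positive for $w\ge1.4$, so

$$
\frac{E}{NE_{\rm FG}}\le1-\frac1{\eta+0.6}\qquad(\eta\ge0.8).\tag{17}
$$

In this range $w\beta$ decreases from $0.713$, so Eq. (17) lies strictly below the mean-field value $1-\beta$.

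On $0.55\le\eta\le0.8$ we fix $d=0.7$. The resulting bound on $f$ is convex in $\eta$, and it is below $0.989$ and $0.782$ at the two endpoints. Therefore $f<1$ for all $\eta\ge0.55$. This range includes $\eta\approx0.65$, where Ref. [6] finds that the chemical potential changes sign.

**Comparison with Monte Carlo and perturbation theory.** Table 1 sets the bound beside the DMC parametrization.

**Table 1.** The upper bound on $f$ from Eq. (1), evaluated at the listed $d$ and rounded up. The last column is the fraction of the DMC correlation energy, $1-f$, that the bound captures.

| $\eta$ | $d$ | Upper bound on $f$ | DMC fit [6] | Fraction |
|---|---|---|---|---|
| 0.65 | 0.67 | 0.884 | 0.296 | 16% |
| 1 | 0.58 | 0.675 | 0.371 | 52% |
| 1.5 | 0.48 | 0.601 | 0.476 | 76% |
| 2 | 0.40 | 0.619 | 0.566 | 88% |
| 3 | 0.30 | 0.700 | 0.684 | 95% |
| 4 | 0.23 | 0.764 | 0.753 | 96% |
| 5 | 0.19 | 0.808 | 0.799 | 96% |

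For $\eta\ge3$, the listed differences from the fit are smaller than the finite-size correction of about $0.041$ applied in Ref. [6]. At $\eta=5.18$ the bound is $0.814$, compared with the DMC value $0.821(7)$ of Ref. [3].

At weak coupling, $\mathcal U=1-1/\eta+c_0/\eta^2+O(\eta^{-3})$. The $1/\eta$ term agrees with perturbation theory [7,8]. The perturbative coefficient of $1/\eta^2$ is $\gamma+\frac34-2\log2\approx-0.059$ in this convention, so the bound exceeds that expansion by about $0.156/\eta^2$.

### 3.6 Chemical Potential

A derivative of the EOS makes sense only if the limiting EOS exists. In this subsection alone we assume that $E_0/NE_{\rm FG}$ converges when $L\to\infty$ and then $\delta\to0$. By dimensional analysis the limit is a function $F(\eta)$, and $\mu=\epsilon_F(F+F'/4)$ [6]. We need two facts about $F$.

First, $F\ge-\beta$. This follows from Proposition 2.1 of Ref. [14], which states that $M+M$ fermions on the infinite lattice with the coupling of Eq. (4) have energy at least $-ME_b$.

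Second, $F$ is concave, a property noted in Ref. [15]. To verify it here, regard $\Pi=1/g$ as a function of $\log E_b$. Since $\varepsilon_k=k^2+O(\delta^2k^4)$, Eq. (4) gives

$$
\Pi=O(|\log\delta|),\qquad\Pi'\to-\frac1{8\pi},\qquad\Pi''=O(\delta^2|\log\delta|).
$$

Hence $g''=(2\Pi'^2-\Pi\Pi'')/\Pi^3>0$ on any bounded interval once $\delta$ is small. The energy $E_0$ is concave and nonincreasing in $g$, so it is concave in $\log E_b$. At fixed density it is therefore concave in $\eta$, and this passes to the limit.

Both one-sided derivatives of $F$ are then at most $[F(\eta)-F(\eta-s)]/s$, for any $s>0$. With Eq. (1),

$$
\frac\mu{\epsilon_F}\le\Big(1+\frac1{4s}\Big)\mathcal U(\eta)+\frac{\beta(\eta-s)}{4s}.\tag{18}
$$

For $\eta\ge1.5$ choose $s=\eta-0.75$, so that $s\ge0.75$, $w=s+1.35$ and $\beta(\eta-s)<0.563$. Equation (17) gives

$$
\frac\mu{\epsilon_F}\le1-\frac1w\Big(1-\frac{1.563\,w-1}{4s}\Big)\le1-\frac{0.23}{\eta+0.6}.\tag{19}
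$$

In this range $w\beta/2<0.14$. The chemical potential therefore lies strictly below its mean-field value $\epsilon_F(1-\beta/2)$ for all $\eta\ge1.5$.

## 4 Summary and Conclusion

We built a correlated wave function for the attractive Fermi gas from the square root of a dephased Fermi sea, and bounded its energy using only free-fermion correlation functions. The resulting inequality, Eq. (12), holds on any finite lattice and needs no small parameter. In the zero-range and thermodynamic limits it gives the closed-form EOS bound of Eq. (1). This bound improves on mean-field theory for all $\eta\ge0.55$, reproduces the leading weak-coupling correction, and comes within $0.02\,E_{\rm FG}$ of the DMC fit at the tabulated couplings $\eta\ge3$. Provided the limiting EOS exists, it also bounds the chemical potential.

Two limitations remain. Our estimate of the double occupancy does not recover the full dimer binding energy, so mean-field theory is still the better bound on the BEC side. The noise also depends only on the momentum transfer, and the bound misses the exact $1/\eta^2$ coefficient. Test operators of higher order in Eq. (9), and more general noise, are natural ways to address these points.
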